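# Girth approximation by two passes of ball growing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roditty and Trabelsi gave a randomized algorithm that, for any real $\lambda\ge1$, finds a cycle of length at most $2\lceil\lambda\lceil g/2\rceil\rceil$ in $\tilde O(\lambda n^{1+1/\lambda})$ time, provided that the girth $g$ is polylogarithmic. We give a short, self-contained proof of a stronger statement. Our algorithm is ordinary ball growing, applied first to the vertices that have a large ball of one particular radius, and then to the rest. It is deterministic, works for every girth, and takes $O(n^{1+1/\lambda}\log g)$ time. Counting edges in place of vertices gives their bounds for sparse graphs, with the same improvements.

## 1. Introduction

Let $G$ be a simple, undirected, unweighted graph with $n$ vertices, $m$ edges and girth $g$, given by adjacency lists. Write $h=\lceil g/2\rceil$. Bounds in terms of $m$ assume that the input has no isolated vertices; otherwise add $O(n)$. As usual, thresholds such as $n^{\alpha/k}$ are computed at unit cost. All constants in our $O(\cdot)$ bounds are absolute.

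### Previous results

Consider the task of finding a cycle of length at most $2\lceil\lambda h\rceil$ in about $n^{1+1/\lambda}$ time.

- Itai and Rodeh [3] solved it for $\lambda=1$, and Lingas and Lundell [7] for $\lambda=2$.
- Kadria, Roditty, Sidford, Vassilevska Williams and Zwick [5] solved it for every integer $\lambda\ge 1$. They also solved it for real $\lambda\in(1,2)$ when $g$ is polylogarithmic.
- Roditty and Trabelsi [8] solved it for every real $\lambda\ge 1$ when $g$ is polylogarithmic.

The last result is the main theorem of [8] (Theorem 7.1), and reads as follows. Let $\ell\ge2$ be an integer, $\varepsilon\in[0,1]$ and $g\le\log^2n$. Then, with high probability, a cycle of length at most $2\ell h-2\lfloor\varepsilon h\rfloor$ can be found in $\tilde O(\ell\, n^{1+1/(\ell-\varepsilon)})$ time.

Its sparse version (Theorem 7.2) assumes $\ell\ge3$ and $\varepsilon<1$. It gives length at most $2\ell(h-1)-2\lfloor\varepsilon(h-1)\rfloor-2$ in $\tilde O(\ell\, m^{1+1/(\ell-\varepsilon)})$ time.

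To my knowledge, the proofs in [8] are the only known ones. Later work treats weighted graphs and finds a cycle of length at most $4\lambda g/3$ in $\tilde O(m+n^{1+1/\lambda})$ time when $2\lambda\ge2$ is an integer, first with randomization [6] and then deterministically [4]. This does not imply the unweighted bound, which is about $\lambda g$.

### Results

**Theorem 1.** For every real $\lambda\ge1$, a deterministic algorithm finds a cycle of length at most $2\lceil\lambda h\rceil$ in $O(n^{1+1/\lambda}\log g)$ time, in any graph that has a cycle.

**Theorem 2.** For every real $\lambda>2$, a deterministic algorithm finds a cycle of length at most $2\lceil\lambda(h-1)\rceil-2$ in $O(m^{1+1/\lambda}\log g)$ time, in any graph that has a cycle.

**Theorem 3.** For all integers $\alpha,k\ge2$, a deterministic algorithm either finds a cycle of length at most $\max\{2k,g\}$ or correctly reports that $g>2\alpha$, in time
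$$O\Big(\min\big\{m^{1+\frac{\alpha-1}{k+1}},\ n^{1+\frac{\alpha}{k}}\big\}\Big).$$

For $\lambda=\ell-\varepsilon$ and an integer $x$, we have $\lceil\lambda x\rceil=\ell x-\lfloor\varepsilon x\rfloor$. So Theorems 1 and 2 contain Theorems 7.1 and 7.2 of [8]. They also remove the randomness, the restriction on $g$, and the factor $\ell$.

Theorem 3 is Theorem 6.1 of [8] without the randomness and without an extra factor $\tilde O(\frac{k+1}{\alpha-1}+\alpha)$. It has exactly the running time asked for in Problem 1.1 of [8].

### What is new, and what is borrowed

The core task is to find a cycle of length at most $2k$ or to certify that $g>2\alpha$. Ball growing, a technique going back to Awerbuch [2], does this when $\alpha$ divides $k$ [5]. The difficulty is the remainder.

The proof in [8] first reduces to sparse graphs by a degeneracy argument. It then uses a sequence of random hitting sets, together with a special search from all neighbours of a vertex, to make every ball of the remainder radius small. A Euclid-like sequence of further sparsification rounds shrinks this radius until it divides $\alpha-1$. A last stage searches from every surviving vertex.

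The new observation is that no divisibility is needed. Suppose all balls of *some* radius $c\ge1$ have at most $D^c$ vertices. Then, around every vertex $v$, the ratio $|B(v,r)|/D^r$ attains its maximum at a radius $r<c$. Ball growing stops at that radius at the latest, whatever its step length. So it suffices to process the vertices with large $c$-balls first, and one procedure replaces all the stages above.

Lemma 4 is standard [3, 5, 7]. Deleting dense balls and bounding large balls by products of smaller ones are ideas from [5, 8]. Section 4 uses a variant of the disjoint-subtrees observation of [8, Section 4], and Section 5 uses the high/low degree method of [1]. Everything used is proved here. The proof of Theorem 1 is contained in Sections 2 and 3.

## 2. Two lemmas

Our algorithms delete vertices. Let $B(v,r)$ be the set of vertices within distance $r$ of $v$ in the *current* graph. The numbers $n$ and $m$ always refer to the input. An edge *meets* a set if it has an endpoint in that set.

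A *search from $v$ to depth $R$* is a breadth-first search that scans the adjacency lists of the vertices at distance less than $R$ from $v$, and stops at the first non-tree edge.

**Lemma 4.** If the search finds a non-tree edge, it yields a cycle of length at most $2R$ in $O(n)$ time. Otherwise:

1. the edges meeting $B(v,R-1)$ form a tree on $B(v,R)$, and the search takes $O(|B(v,R)|)$ time;
2. for $1\le\alpha\le R$, no vertex of $B(v,R-\alpha)$ lies on a cycle of length at most $2\alpha$.

*Proof.* Until it stops, the search sees only tree edges, each at most twice. This gives the time bounds and statement 1. A non-tree edge has ends of depths at most $R-1$ and $R$, so with the tree path between them it forms a cycle of length at most $2R$.

Suppose $u\in B(v,R-\alpha)$ lies on a cycle of length at most $2\alpha$. Every edge of this cycle has an end within distance $\alpha-1$ of $u$, and so meets $B(v,R-1)$. This contradicts statement 1. ∎

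Throughout Sections 3 and 4, **as soon as any search finds a cycle, the whole algorithm halts and outputs it.**

**Lemma 5.** Let $1\le a\le k$ be integers and let $c=k\bmod a$. Let $\varphi(0),\varphi(1),\dots$ be real numbers such that at least one of the following holds:

- (i) $\varphi(k)\le\varphi(c)$;
- (ii) for some integer $p$ with $1\le p\le c+1$, we have $\varphi(r+p)\le\varphi(r)$ for all $r\ge0$.

Then $\varphi(r+a)\le\varphi(r)$ for some $r$ with $0\le r\le k-a$.

*Proof.* Note that $c\le k-a$. In case (i), the sequence $\varphi(c),\varphi(c+a),\dots,\varphi(k)$ has at least two terms and is not strictly increasing. In case (ii), every term of $\varphi$ is at most one of the first $p$ terms. So $\varphi$ attains its maximum at some $r\le p-1\le c$, and this $r$ works. ∎

## 3. The main theorem

**Proposition 6.** Let $1\le\alpha\le k$ be integers. In $O(n^{1+\alpha/k})$ time, a deterministic algorithm either finds a cycle of length at most $2k$ or correctly reports that $g>2\alpha$. If $m\ge n^{1+\alpha/k}$, it finds a cycle.

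*Proof.* Put
$$D=n^{1/k},\qquad c=k\bmod\alpha,\qquad b_v(r)=|B(v,r)|.$$
Call $v$ *heavy* if $b_v(c)\ge D^c$ in the current graph. The algorithm is as follows.

```
Grow(v):
    for r = 0, 1, 2, ...
        extend the search from v to depth r + α
        if b_v(r + α) ≤ D^α · b_v(r):  delete B(v, r) and return

Pass 1:  for each vertex v:  if v is still present and heavy, Grow(v)
Pass 2:  for each vertex v:  if v is still present, Grow(v)
Report "g > 2α".
```

To test whether $v$ is heavy, we search from $v$ to depth $c$ and cut the search off once it has reached at least $D^c$ vertices.

**The report is correct.** By Lemma 4, no deletion destroys a cycle of length at most $2\alpha$. After Pass 2 the graph is empty, so the input had no such cycle.

**Any cycle found has length at most $2k$.** By Lemma 4, it suffices to show that every call Grow($v$) stops with $r\le k-\alpha$. Let $\varphi(r)=b_v(r)/D^r$, in the graph at the time of the call. The stopping test says exactly that $\varphi(r+\alpha)\le\varphi(r)$. We apply Lemma 5 with $a=\alpha$.

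- In Pass 1, $v$ is heavy and $b_v(k)\le n=D^k$. So $\varphi(k)\le1\le\varphi(c)$, which is (i).
- In Pass 2, no vertex is heavy: every survivor failed the heaviness test in Pass 1, and deletions only shrink balls. In particular $c\ge1$, since for $c=0$ every vertex is heavy. The ball $B(v,r+c)$ is the union of the balls $B(u,c)$ over $u\in B(v,r)$. Hence $b_v(r+c)\le D^c\,b_v(r)$ for all $r$, which is (ii) with $p=c$.

**Running time.** We work on a copy of the graph with doubly linked, cross-referenced adjacency lists, so that removing an edge takes constant time. Each heaviness test costs $O(D^c)=O(D^\alpha)$.

Consider a call that deletes $B(v,r)$. It explores a tree with at most $D^\alpha b_v(r)$ vertices, and every edge it removes belongs to that tree. Each failed stopping test implies a further nonempty level of the tree, so the tree also pays for the loop. Thus the call costs $O(D^\alpha)$ per deleted vertex. At most one search finds a cycle, at cost $O(n)$. The total is $O(nD^\alpha)$, plus $O(n+m)$ for making the copy.

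It remains to remove the term $m$. By the previous paragraph, each completed call removes fewer than $D^\alpha$ edges per deleted vertex. So the algorithm cannot empty a graph with at least $nD^\alpha$ edges, and must find a cycle in it. If $m\ge nD^\alpha$, we therefore copy only $\lceil nD^\alpha\rceil$ edges and run on that subgraph. The time is $O(nD^\alpha)=O(n^{1+\alpha/k})$ in all cases. ∎

**Proof of Theorem 1.** Let $k(\alpha)=\lceil\lambda\alpha\rceil\ge\alpha$. Running Proposition 6 with parameters $\alpha$ and $k(\alpha)$ takes $O(n^{1+1/\lambda})$ time. Say that $\alpha\ge2$ *succeeds* if this run returns a cycle, and declare that $\alpha=1$ fails. Every $\alpha\ge h$ succeeds.

Try $\alpha=2,4,8,\dots$ until one succeeds. Then bisect, keeping a failing lower endpoint and a succeeding upper endpoint; this does not require success to be monotone. After $O(\log g)$ runs we have an $\alpha$ that succeeds while $\alpha-1$ fails. Then $\alpha\le h$, so the cycle returned has length at most $2k(\alpha)\le2k(h)=2\lceil\lambda h\rceil$. ∎

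## 4. Sparse graphs

We now count edges. Let $e_v(r)$ be the number of edges meeting $B(v,r)$. Deleting $B(v,r)$ removes exactly $e_v(r)$ edges. A search to depth $r+1$ that finds no cycle explores exactly these edges.

For all $r,s\ge0$,
$$e_v(r+s+1)\ \le\ e_v(r)\cdot\max_w e_w(s).\tag{1}$$
To see this, let $W=B(v,r+1)\setminus\{v\}$. In a breadth-first tree from $v$, the parent edges of the vertices of $W$ are distinct and meet $B(v,r)$, so $|W|\le e_v(r)$. Every edge meeting $B(v,r+s+1)$ meets it in a vertex other than $v$, and that vertex is within distance $s$ of some $w\in W$. This proves (1).

**Proposition 7.** Let $2\le\alpha\le k$ be integers. In $O(m^{1+(\alpha-1)/(k+1)})$ time, a deterministic algorithm either finds a cycle of length at most $2k$ or correctly reports that $g>2\alpha$.

*Proof.* Put
$$a=\alpha-1,\qquad D=m^{1/(k+1)},\qquad c=k\bmod a.$$
Call $v$ *heavy* if $e_v(c)\ge D^{c+1}$. We test this by a search to depth $c+1\le a$, cut off once it has seen at least $D^{c+1}$ edges. Run the same two passes with the following procedure.

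```
Grow(v):
    for r = 0, 1, ..., k − α
        extend the search from v to depth r + α
        if e_v(r + a) ≤ D^a · e_v(r):  delete B(v, r) and return
    // last step
    let U be the set of vertices at distance exactly k − α + 1 from v
    delete B(v, k − α)
    for each u in U:  search from u to depth α, then delete u
```

Every search has depth at most $k$, and by Lemma 4 no deletion destroys a cycle of length at most $2\alpha$. So the output is correct.

The heaviness tests cost $O(nD^a)=O(mD^a)$ in total. We show that each completed call costs $O(1)$ plus $O(D^a)$ per removed edge. This is clear if the call returns from the first loop, since it then explores $e_v(r+a)\le D^ae_v(r)$ edges and removes $e_v(r)$.

Suppose the call reaches the last step. From now on, balls, degrees and $e_v$ refer to the graph at the start of the call.

**The last step removes many edges.** Let $\varphi(r)=e_v(r)/D^{r+1}$. In Pass 1 we have $\varphi(k)\le1\le\varphi(c)$, because $e_v(k)\le m$ and $v$ is heavy. In Pass 2 no vertex is heavy, so (1) gives $\varphi(r+c+1)\le\varphi(r)$ for all $r$.

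In both cases, Lemma 5 gives an $r\le k-a$ with $e_v(r+a)\le D^ae_v(r)$. The loop has ruled out every $r\le k-\alpha=k-a-1$. Therefore
$$e_v(k)\le D^a\,e_v(k-a).\tag{2}$$
A completed last step deletes exactly $B(v,k-a)$, and so removes $e_v(k-a)$ edges.

**The call costs $O(e_v(k))$.** The search from $v$ reached depth $k$ without finding a cycle. So every edge at a vertex of depth less than $k$ belongs to its tree $T$.

Each $u\in U$ has depth $k-a$, and its parent has been deleted. Hence every remaining path of length at most $a$ from $u$ descends in $T$. The search from $u$ to depth $\alpha=a+1$ therefore scans only adjacency lists of vertices in the subtree of $T$ rooted at $u$. These subtrees are disjoint subsets of $B(v,k)$. So the whole call costs
$$O\Big(\sum_{x\in B(v,k)}\deg x\Big)=O(e_v(k)).$$

By (2), this is $O(D^a)$ per removed edge. The one call that may be interrupted by a cycle costs $O(m)$, by the same bound and Lemma 4. The total time is $O(mD^a)$. ∎

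**Proof of Theorem 2.** Let $k(\alpha)=\lceil\lambda(\alpha-1)\rceil-1$, which is nondecreasing in $\alpha$. For $\lambda>2$ and $\alpha\ge2$, we have $k(\alpha)\ge2\alpha-2\ge\alpha$ and $(\alpha-1)/(k(\alpha)+1)\le1/\lambda$. Repeat the proof of Theorem 1 with Proposition 7. It makes $O(\log g)$ runs, each of cost $O(m^{1+1/\lambda})$, and returns a cycle of length at most $2k(h)$. ∎

## 5. Proof of Theorem 3

By counting edges up to the threshold, we can decide whether $m\ge n^{1+1/k}$ within the allowed time. If so, Proposition 6 with parameters $1$ and $k$ finds a cycle of length at most $2k$ in $O(n^{1+1/k})$ time, which is within both bounds.

Otherwise $m^{(k+\alpha)/(k+1)}\le n^{(k+\alpha)/k}$, so the first term of the minimum is the smaller one. If $\alpha\le k$, apply Proposition 7.

If $\alpha\ge k+1$, the first term is at least $m^{2-1/\alpha}$. In that much time we can find a shortest cycle or report that $g>2\alpha$, by the method of [1]. Let $\Delta=m^{1/\alpha}$. Process the vertices of input degree at least $\Delta$ first, and then the others.

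To process $v$, run a breadth-first search to depth $\alpha$ that does *not* stop at non-tree edges. Among the non-tree edges $xy$ it scans, if there are any, take one minimizing $d(v,x)+d(v,y)+1$. Record the cycle it closes in the tree, whose length is at most this value. Then delete $v$. At the end, output the shortest recorded cycle, or report $g>2\alpha$ if there is none.

Every recorded cycle has length at most $2\alpha$. Suppose $g\le2\alpha$, and let $v$ be the first processed vertex of a shortest cycle $C$. The search from $v$ scans every edge of $C$. One of them, $xy$, is a non-tree edge, and the two arcs of $C$ from $v$ show that $d(v,x)+d(v,y)+1\le g$. So a shortest cycle is output.

There are at most $2m/\Delta$ vertices of the first kind, and each costs $O(m)$. After they are deleted, all degrees are below $\Delta$. Applying (1) repeatedly with $s=0$, each later search sees $e_v(\alpha-1)\le\Delta^{\alpha-1}\deg v$ edges. The total time is $O(m^2/\Delta+m\Delta^{\alpha-1})=O(m^{2-1/\alpha})$. ∎
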